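\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,mathtools}

\newcommand{\shuffle}{{\sqcup\mkern-3mu\sqcup}}
\newcommand{\HB}{\mathcal{H}_{BCK}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eul}{\mathsf{e}}
\newcommand{\ant}{\mathsf{S}}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\PreLie}{\mathit{PreLie}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
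\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\title[Arborification beyond quasi-shuffles]{An arborified Hoffman exponential for all branched rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruned, Curry and Ebrahimi-Fard lifted Hoffman's exponential to a substitution on rooted trees, and so obtained a canonical renormalisation of those branched rough paths which obey a quasi-shuffle law. We remove this hypothesis. After characterising the integration by parts rules that a substitution can turn into the shuffle rule, we construct an explicit arborified exponential for the whole Butcher--Connes--Kreimer Hopf algebra. It specialises to the inverse tree factorial in the quasi-shuffle case. Unlike the known natural It\^o--Stratonovich isomorphism, it commutes with all geometric translations, and it provides every branched rough path with a Marcus extension. We classify the It\^o--Stratonovich projections having this symmetry. There is exactly one if and only if the H\"older exponent exceeds $1/4$. For exponents at most $1/3$, no projection is compatible with all branched translations.
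\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

Let $f_i$, $i\in A$, be finitely many smooth vector fields, and let $X$ be an $\alpha$-H\"older signal. The solutions of
\begin{equation}
\label{eq:RDE}
	dY_t=\sum_{i\in A}f_i(Y_t)\,dX^i_t
\end{equation}
are described over short time intervals by the $B$-series
\begin{equation}
\label{eq:Bseries}
	Y_t-Y_s\approx\sum_{\tau\in\cT_A}\frac{1}{\sigma(\tau)}\,\mathfrak{F}_f[\tau](Y_s)\,\langle X_{st},\tau\rangle .
\end{equation}
Here $\tau$ runs over rooted trees decorated by $A$, $\mathfrak{F}_f[\tau]$ is an elementary differential, and $\langle X_{st},\tau\rangle$ stands for a multiple integral of the signal. In Gubinelli's theory of branched rough paths \cite{Gub10} these integrals are part of the data. They form a family of characters of the Butcher--Connes--Kreimer Hopf algebra $\HB^A$. If they obey ordinary integration by parts, the characters factor through the arborification map $\fa$ onto the shuffle algebra $\cH_\shuffle$, and one recovers the geometric rough paths of Lyons \cite{Lyo98}.

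It\^o integrals obey a quasi-shuffle law instead. It is governed by a commutative product on the alphabet, and the characters factor through the contracting arborification $\fa^c$ onto the quasi-shuffle algebra $\cH_\star$. The main theorem of Bruned, Curry and Ebrahimi-Fard \cite{BCE} says that there is exactly one Hopf algebra automorphism $\Psi$ whose adjoint is a pre-Lie morphism and for which
\begin{equation}
\label{eq:BCE}
\begin{CD}
	\HB^A @>{\Psi}>> \HB^A\\
	@V{\fa}VV @VV{\fa^c}V\\
	\cH_\shuffle @>{\exp_H}>> \cH_\star
\end{CD}
\end{equation}
commutes, where $\exp_H$ is Hoffman's exponential \cite{Hof00}. This automorphism contracts subtrees and weights them by inverse tree factorials. Its adjoint is the canonical extension of Marcus \cite{Mar81}, which replaces each jump along a vector field by the flow of that vector field.

For $\alpha\le 1/3$ a branched rough path need not obey a quasi-shuffle law. Three lines of work bear on the general case.
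\begin{enumerate}
	\item Hairer and Kelly \cite{HK15} encode any branched rough path in a geometric one over a larger alphabet. Boedihardjo and Chevyrev \cite{BC19} do so by an isomorphism, using the theorem of Foissy \cite{Foi02} and Chapoton \cite{Cha10} that free pre-Lie algebras are free as Lie algebras. Both constructions involve choices.
	\item Bellingeri, Ferrucci and Tapia \cite{BFT} give an explicit isomorphism from $\HB^A$ to a shuffle algebra, together with the resulting change of vector fields. It extends Hoffman's logarithm and is natural under \emph{linear} changes of the alphabet. They, and Foissy and Patras \cite{FP}, treat all commutative $B_\infty$-algebras by means of the Eulerian idempotent. Keilthy \cite{Kei26} obtains a canonical isomorphism when a compatible Zinbiel product is given.
	\item Bruned, Chevyrev, Friz and Prei{\ss} \cite{BCFP} describe renormalisation by \emph{translations}. These replace letters by Lie polynomials in the geometric case, and by combinations of trees in the branched case. See \cite{BFPP} for the quasi-shuffle setting, and \cite{Bru22} for the transport of renormalisations through the maps in (1).
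\end{enumerate}

\medskip

Ideally, every branched rough path would have one and only one geometric counterpart compatible with renormalisation, produced by a square such as \eqref{eq:BCE}. This paper determines how much of that is true.

We first show that the upper arrow of the square exists, with a closed formula, exactly when the letters form a basis of the primitive elements of the lower right corner (Theorem~\ref{thm:criterion}). This step is short, and it shifts the problem to the choice of the other arrows. Our main result, Theorem~\ref{thm:main}, constructs the square with the whole of $\HB^A$ in the lower right corner. It maps onto \eqref{eq:BCE} in the quasi-shuffle case, and \emph{all its arrows commute with all geometric translations}. As a consequence, Marcus' rule holds for every branched rough path, for jumps along any Lie polynomial in the $f_i$ (Theorem~\ref{thm:marcus}). The isomorphism of \cite{BFT} fails to have these properties already on trees with three vertices (Remark~\ref{rmk:BFT}).

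The remaining parts of the ideal statement are false, and Theorem~\ref{thm:class} gives the exact thresholds. Compatibility with all branched translations is possible precisely for $\alpha>1/3$. Compatibility with geometric translations determines the geometric counterpart precisely for $\alpha>1/4$, and we parametrise all solutions for every $\alpha$.

The new ingredient is an explicit space of free generators of the Grossman--Larson algebra whose non-linear part is stable under the substitution of Lie polynomials. It is known that the pre-Lie operad is free as a left module over the Lie operad \cite{Cha10,BL,Dot23}, and free as a right module \cite{DFC}. Our generators show that the two structures can be made free simultaneously. In particular, the pre-Lie envelope of any Lie algebra $\fg$ is naturally the free product of $\fg$ with a free Lie algebra (Corollary~\ref{cor:envelope}).

\medskip

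Notation is fixed in \S\ref{sect:prelim}. In \S\ref{sect:lift} we lift Hopf algebra morphisms from words to trees. The generators and the main theorem occupy \S\ref{sect:main}, and \S\ref{sect:marcus} draws the consequences for rough differential equations. The classification and the comparison with \cite{BFT} are in \S\ref{sect:class}.

\section{Forests, words and substitutions}
\label{sect:prelim}

We work over a field $k$ of characteristic zero. An \emph{alphabet} is a set $A$ whose letters carry positive integer weights $\|i\|$, with finitely many letters of each weight. Words and forests are graded by total weight. They depend multilinearly on their letters, so that decorations may be taken in the span $kA$. All Hopf algebras are connected and graded with finite-dimensional components, and $\cH^*$ is the graded dual. Morphisms preserve the weight, except for the translations of \S\ref{ssect:subst}.

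\subsection{Hopf algebras of forests}
\label{ssect:forests}

Let $\cT_A$ be the set of non-planar rooted trees decorated by $A$. We write $|F|$ for the number of vertices of a forest $F$, and $\sigma(F)$ for the order of its automorphism group. The tree $B^i_+(F)$ is obtained by attaching $F$ to a new root decorated by $i$, and $\bullet_i=B^i_+(\one)$. The Hopf algebra $\HB^A$ is the polynomial algebra on $\cT_A$, with coproduct determined by
\begin{equation}
\label{eq:cocycle}
	\Delta B^i_+(F)=B^i_+(F)\otimes\one+(\id\otimes B^i_+)\Delta F .
\end{equation}

With the grafting product $\tr$, the span $\cP(A)$ of $\cT_A$ is the free left pre-Lie algebra on $A$ \cite{CL01}. We put
\[
	[a,b]=a\tr b-b\tr a,\qquad a\diamond b=a\tr b+b\tr a,
\]
and denote by $\cL(A)$ the Lie subalgebra generated by the $\bullet_i$.

The pairing $\langle F,G\rangle=\sigma(F)\delta_{F,G}$ identifies the dual of $\HB^A$ with the Grossman--Larson Hopf algebra $\cU=\cU^A$. We recall its description by Oudom and Guin \cite{OG08}. As a coalgebra, $\cU$ is the symmetric coalgebra $\bigoplus_{n\ge0}\cS^n$, where $\cS^n=S^n(\cP(A))$ is spanned by the forests with $n$ trees. Its product $*$ makes it the enveloping algebra of the Lie algebra $\cP(A)$. Extending $a\tr{}$ as a derivation of the forest product makes each $\cS^n$ a left $\cU$-module. The action is again written $\tr$, and
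\begin{equation}
\label{eq:GL}
	F*G=\sum F_{(1)}\,(F_{(2)}\tr G),\qquad F\tr\bullet_i=B^i_+(F).
\end{equation}
Juxtaposition always denotes the forest product. Let $\ant$ be the antipode of $\cU$, let $\cU_+$ be the kernel of the counit $\varepsilon$, and let $\pr_n$ be the projection onto $\cS^n$. By \eqref{eq:GL}, for $a\in\cP(A)$ and $u\in\cU$,
\begin{align}
\label{eq:prn}
	\pr_n(a*u)&=a\,\pr_{n-1}(u)+a\tr\pr_n(u),\\
\label{eq:triang}
	u*G&\in u\tr G+\textstyle\bigoplus_{m>n}\cS^m\qquad(G\in\cS^n).
\end{align}

\subsection{Words and arborification}
\label{ssect:words}

A \emph{word Hopf algebra} over $A$ is the space $k\langle A\rangle$ of words, with the deconcatenation coproduct and any commutative product $\star$ that makes it a Hopf algebra $\cH_\star$. This is the same as a graded commutative $B_\infty$-structure on $kA$. Its primitive elements form $kA$. We denote by $\pi$ the projection onto $kA$ which kills words of length other than one. A coalgebra morphism $\phi$ into $\cH_\star$ is determined by $\pi\phi$.

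Let $R^i(w)=wi$. By the universal property of $\HB^A$ \cite{CK98}, there is a unique Hopf algebra morphism
\[
	\fa^\star\colon\HB^A\to\cH_\star,\qquad \fa^\star B^i_+=R^i\fa^\star .
\]
It is surjective, since it sends ladders to words.

For the shuffle product we write $\cH^A_\shuffle$ and $\fa$. The adjoint $\fa^*$ embeds the concatenation algebra $k\langle A\rangle$ in $\cU$ by $i\mapsto\bullet_i$. Thus $\cL(A)$ is the free Lie algebra on $A$.

If $A$ is a commutative semigroup with product $[ij]$ and additive weights, we may take the quasi-shuffle product
\[
	wi\star w'j=(w\star w'j)i+(wi\star w')j+(w\star w')[ij],
\]
and $\fa^\star$ is then the contracting arborification $\fa^c$. Hoffman's mutually inverse Hopf algebra isomorphisms \cite{Hof00} are determined by
\[
	\pi\exp_H(i_1\cdots i_n)=\frac{[i_1\cdots i_n]}{n!},\qquad
	\pi\log_H(i_1\cdots i_n)=\frac{(-1)^{n-1}}{n}[i_1\cdots i_n].
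\]

\subsection{Translations and substitutions}
\label{ssect:subst}

A \emph{translation} is a pre-Lie morphism $g\colon\cP(A)\to\cP(B)$, not necessarily homogeneous. It is \emph{geometric} if all $g(\bullet_i)$ lie in $\cL(B)$, and \emph{linear} if they lie in $kB$. Extended multiplicatively to forests, $g$ is a Hopf algebra morphism $\cU^A\to\cU^B$ which commutes with $\tr$ and with each $\pr_n$.

A \emph{substitution} is a Hopf algebra morphism $\HB^A\to\HB^B$ whose adjoint is a translation. Substitutions are closed under composition and under taking inverses. They have the following description, which is the decorated form of the extraction--contraction coaction of \cite{CEFM11}; see also \cite{BCFP}.

Let $v\colon k\cT_A\to kB$ be linear and weight preserving. For a tree $\tau$, let $\Psi_v(\tau)$ be the sum, over all partitions of the vertices of $\tau$ into subtrees $\tau_1,\dots,\tau_n$, of the tree obtained by contracting each $\tau_m$ to a vertex decorated by $v(\tau_m)$. Extend $\Psi_v$ multiplicatively. Singling out the subtree that contains the root gives
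\begin{equation}
\label{eq:rec}
	\Psi_v(B^i_+F)=\sum B_+^{\,v(B^i_+F_{(2)})}\big(\Psi_vF_{(1)}\big),\qquad \Delta F=\sum F_{(1)}\otimes F_{(2)} .
\end{equation}

\begin{lemma}
\label{lem:subst}
The substitutions are exactly the maps $\Psi_v$, and
\begin{equation}
\label{eq:adjoint}
	\Psi_v^*(\bullet_j)=\sum_{\tau\in\cT_A}\frac{\langle j,v(\tau)\rangle}{\sigma(\tau)}\,\tau .
\end{equation}
If $v$ restricts to a bijection $kA\to kB$ on single vertices, then $\Psi_v$ is invertible.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, \eqref{eq:rec} and induction on the number of vertices,
\begin{align*}
	\Delta\Psi_v(B^i_+F)&=\Psi_v(B^i_+F)\otimes\one+\sum\Psi_vF_{(1)}\otimes B_+^{\,v(B^i_+F_{(3)})}(\Psi_vF_{(2)})\\
	&=(\Psi_v\otimes\Psi_v)\Delta(B^i_+F).
\end{align*}
So $\Psi_v$ is a Hopf algebra morphism. It preserves the number of trees in a forest, so its adjoint commutes with $\pr_1$ and respects $a\tr b=\pr_1(a*b)$. Formula \eqref{eq:adjoint} is immediate from the definition. It shows that every weight preserving translation is some $\Psi_v^*$. The last claim holds because $\Psi_v$ is triangular with respect to the number of vertices.
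\end{proof}

\subsection{The Eulerian idempotent}
\label{ssect:euler}

On any Hopf algebra let $\eul$ be the convolution logarithm of the identity. It commutes with Hopf algebra morphisms, and its adjoint is the corresponding map on the dual. On a cocommutative Hopf algebra it projects onto the primitive elements \cite{Pat94}. For $a,b\in\cP(A)$ we have
\begin{equation}
\label{eq:eul2}
	\eul(ab)=ab-\tfrac12(a*b+b*a)=-\tfrac12\,a\diamond b .
\end{equation}
The dual of a word Hopf algebra is the free associative algebra on the elements $q_i$ dual to the letters. We write its product as $*$.

\begin{lemma}[\cite{BFT,FP}]
\label{lem:euler}
Let $\cH_\star$ be a word Hopf algebra over $A$. The primitive elements $\eul(q_i)$ freely generate $\cH_\star^*$, and
\[
	\Log(h)=\sum_{i_1\cdots i_n}\langle\eul(q_{i_1})*\cdots*\eul(q_{i_n}),h\rangle\;i_1\cdots i_n
\]
is a Hopf algebra isomorphism $\cH_\star\to\cH^A_\shuffle$ with $\pi\,\Log=\pi\,\eul$.
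\end{lemma}

\begin{proof}
Modulo products of elements of positive weight, $\eul(q_i)$ equals $q_i$. So the $\eul(q_i)$ generate, and they do so freely by a count of dimensions. The map $\Log$ is the adjoint of the Hopf algebra isomorphism $i\mapsto\eul(q_i)$.
\end{proof}

We write $\Exp$ for the inverse of $\Log$.

\section{Arborified morphisms}
\label{sect:lift}

The tree factorial in \eqref{eq:BCE} is an instance of a general formula. For quasi-shuffle products, the compatibility of arborification with contractions was studied in \cite{EFM}.

\begin{lemma}
\label{lem:lift}
Let $\cH_\star$ be a word Hopf algebra over $B$, and let $\phi\colon\HB^A\to\cH_\star$ be a Hopf algebra morphism. There is exactly one substitution $\Psi$ with $\fa^\star\Psi=\phi$. It is $\Psi_v$, where $v(\tau)=\pi\phi(\tau)$.
\end{lemma}

\begin{proof}
The map $\pi\fa^\star$ kills every tree with more than one vertex. Hence $\pi\fa^\star\Psi_v(\tau)=v(\tau)$ for any $v$, which proves uniqueness.

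Now let $v=\pi\phi$. A non-empty word $w$ equals the concatenation $\sum w_{(1)}\pi(w_{(2)})$. Since $\phi$ is a coalgebra morphism, \eqref{eq:cocycle} gives
\[
	\phi(B^i_+F)=\sum\phi(F_{(1)})\,v(B^i_+F_{(2)}).
\]
By \eqref{eq:rec}, the map $\fa^\star\Psi_v$ satisfies the same recursion. Both maps are multiplicative, so they agree.
\end{proof}

For example, take $\phi=\exp_H\fa$. The element $\fa(\tau)$ is a sum of $|\tau|!/\tau!$ words, one for each linear extension of $\tau$, where $\tau!$ is the tree factorial. If $[\tau]$ denotes the product of the decorations, the lemma gives
\begin{equation}
\label{eq:vH}
	v_H(\tau):=\pi\exp_H\fa(\tau)=\frac{[\tau]}{\tau!}.
\end{equation}
This is the theorem of \cite{BCE}.

Any Hopf algebra quotient of $\HB^A$ may be viewed as a rule of integration by parts. The next result says which rules can be renormalised to the classical one.

\begin{theorem}
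\label{thm:criterion}
Let $\cH$ be a commutative Hopf algebra and $\phi\colon\HB^A\to\cH$ a Hopf algebra morphism. The following are equivalent.
\begin{enumerate}
	\item The elements $\phi(\bullet_i)$, $i\in A$, form a basis of the primitive elements of $\cH$.
	\item There are a Hopf algebra isomorphism $E\colon\cH^A_\shuffle\to\cH$ and an invertible substitution $\Psi$ of $\HB^A$ with $\phi\Psi=E\fa$.
\end{enumerate}
In this case every Hopf algebra isomorphism $E$ admits exactly one substitution $\Psi$ with $\phi\Psi=E\fa$, and this $\Psi$ is invertible.
\end{theorem}

\begin{proof}
An invertible substitution restricts to a bijection of the span of the $\bullet_i$. The map $E\fa$ sends this span bijectively onto the primitive elements. So (2) implies (1).

Assume (1). The algebra $\cH^*$ is cocommutative, hence generated by its primitive elements. Its space of indecomposables is dual to the primitive elements of $\cH$. We can therefore choose homogeneous primitive $y_i\in\cH^*$ with $\langle y_i,\phi(\bullet_j)\rangle=\delta_{ij}$, and these generate $\cH^*$. The adjoint of $i\mapsto y_i$ is an injective Hopf algebra morphism $L\colon\cH\to\cH^A_\shuffle$ with $L\phi(\bullet_i)=i$.

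By Lemma~\ref{lem:lift}, $L\phi=\fa\Psi_u$ for some $u$ with $u(\bullet_i)=i$. As $\Psi_u$ is invertible and $\fa$ is onto, $L$ is onto. So $L^{-1}$ is one possible $E$.

For any isomorphism $E$, the equation $\phi\Psi=E\fa$ is equivalent to $\fa(\Psi_u\Psi)=LE\fa$. By Lemma~\ref{lem:lift} it has exactly one solution. This solution is invertible by Lemma~\ref{lem:subst}, because $LE$ is bijective on $kA$.
\end{proof}

\section{The universal Hoffman exponential}
\label{sect:main}

We now take $\cH=\HB^A$, so that no rule of integration by parts is assumed. By Theorem~\ref{thm:criterion}, the alphabet then has to be enlarged to a basis of the primitive elements of $\HB^A$; no smaller alphabet can work. The arrows of the square are not forced. We construct them from a suitable space of free generators of $\cU$.

\subsection{Generators of the Grossman--Larson algebra}
\label{ssect:generators}

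By \eqref{eq:GL}, the $\cU$-module $\cP(A)$ is free on the $\bullet_i$, as observed in \cite{CL01}. So there is a $\cU$-linear map
\[
	\kappa\colon\cP(A)\to\cU_+,\qquad \kappa(u\tr\bullet_i)=u*\bullet_i ,
\]
where $\cU$ acts on itself by left multiplication. By \eqref{eq:triang} we have $\pr_1\kappa=\id$.

\begin{lemma}
\label{lem:kappa}
The map $\kappa$ commutes with geometric translations.
\end{lemma}

\begin{proof}
If $\kappa(a)=a$ and $\kappa(b)=b$, then $\kappa([a,b])=a*\kappa(b)-b*\kappa(a)=[a,b]$. Thus $\kappa$ fixes all Lie polynomials. For a geometric translation $g$ it follows that
\[
	\kappa g(u\tr\bullet_i)=g(u)*\kappa(g\bullet_i)=g(u)*g(\bullet_i)=g\kappa(u\tr\bullet_i).\qedhere
\]
\end{proof}

For $n\ge2$ we define $\rho_n\colon\cS^n\to\cS^n$ as follows. Given $a_1,\dots,a_n\in\cP(A)$, put $u_l=\kappa(a_l)$ and let $F_{lm}$ be the product of the $a_h$ with $h\neq l,m$. In Sweedler's notation,
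\begin{equation}
\label{eq:rho}
	\rho_n(a_1\cdots a_n)=-\frac{1}{n(n-1)}\sum_{l\neq m}\ \sum\pr_2\big(\ant(u_{l(1)})*u_m\big)\,\big(\ant(u_{l(2)})\tr F_{lm}\big).
\end{equation}
We set
\[
	\cQ_1=kA,\qquad \cQ_n=\rho_n(\cS^n),\qquad \cQ_{\ge2}=\bigoplus_{n\ge2}\cQ_n,\qquad \cQ=\cQ_1\oplus\cQ_{\ge2}.
\]
For instance, if $x,y,z$ are single vertices, then $\kappa(x\tr y)=x*y$, and \eqref{eq:prn} gives
\begin{equation}
\label{eq:rhoex}
	\rho_2\big((x\tr y)z\big)=\tfrac12\,\pr_2(z*x*y-y*x*z)=\tfrac12\big([x,y]z+[z,x]y+[z,y]x\big).
\end{equation}

\begin{proposition}
\label{prop:generators}
Let $n\ge2$.
\begin{enumerate}
	\item The map $\rho_n$ is a projection with kernel $\cU_+\tr\cS^n$.
	\item It commutes with all geometric translations, and $\cQ_n$ contains $S^n(\cL(A))$.
	\item The algebra $(\cU,*)$ is the free associative algebra on $\cQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The idea is to exhibit $\cS^n$ as a direct summand of a free $\cU$-module. Define $\theta\colon\cU\otimes\cU\to\cS^2$ by
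\[
	\theta(u\otimes w)=\pr_1(u)\,\pr_1(w)-\varepsilon(w)\,\pr_2(u)-\varepsilon(u)\,\pr_2(w).
\]
For $a\in\cP(A)$, formula \eqref{eq:prn} yields
\begin{align*}
	\theta(a*u\otimes w)&=\big(\varepsilon(u)a+a\tr\pr_1u\big)\pr_1w-\varepsilon(w)\big(a\,\pr_1u+a\tr\pr_2u\big),\\
	\theta(u\otimes a*w)&=\big(\varepsilon(w)a+a\tr\pr_1w\big)\pr_1u-\varepsilon(u)\big(a\,\pr_1w+a\tr\pr_2w\big).
\end{align*}
In the sum of these two lines, the terms without $\tr$ cancel and the others add up to $a\tr\theta(u\otimes w)$. So $\theta$ is $\cU$-linear for the diagonal action.

Give $M'=\cU\otimes\cS^{n-2}$ and $M=\cU\otimes M'$ the diagonal action too. The maps
\begin{align*}
	\Theta&\colon M\to\cS^n, & \Theta(u\otimes w\otimes F)&=\theta(u\otimes w)F,\\
	\iota&\colon\cS^n\to M, & \iota(a_1\cdots a_n)&=\frac1{n(n-1)}\sum_{l\ne m}\kappa(a_l)\otimes\kappa(a_m)\otimes F_{lm}
\end{align*}
are $\cU$-linear. Since $\varepsilon\kappa=0$ and $\pr_1\kappa=\id$, we have $\Theta\iota=\id$.

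The module $M$ is free on $\one\otimes M'$. Indeed, the map $u\otimes m\mapsto u\cdot(\one\otimes m)$ has the inverse $u\otimes m\mapsto\sum u_{(1)}\otimes\ant(u_{(2)})\cdot m$. Consequently $\gamma(u\otimes m)=\one\otimes\ant(u)\cdot m$ is the projection onto $\one\otimes M'$ along $\cU_+\cdot M$.

As $\theta(\one\otimes w)=-\pr_2(w)$, formula \eqref{eq:rho} says that $\rho_n=\Theta\gamma\iota$. Hence $\rho_n$ kills $\cU_+\tr\cS^n$, and $\id-\rho_n=\Theta(\id-\gamma)\iota$ takes its values in $\cU_+\tr\cS^n$. This proves (1).

(2) Every operation in \eqref{eq:rho} other than $\kappa$ commutes with all translations, so the first claim follows from Lemma~\ref{lem:kappa}. The map $\rho_n$ preserves the number of vertices, and all forests occurring in $\cU_+\tr\cS^n$ have more than $n$ vertices. By (1), $\rho_n$ therefore fixes $\bullet_1\cdots\bullet_n$. Applying a geometric translation shows that it fixes any product of $n$ Lie polynomials.

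(3) We claim that
\begin{equation}
\label{eq:freemod}
	\cU\otimes\cQ_n\to\cS^n,\qquad u\otimes q\mapsto u\tr q,
\end{equation}
is bijective for every $n\ge1$. For $n=1$ this is \eqref{eq:GL}. For $n\geq2$, the space $\cQ_n$ is a graded complement of $\cU_+\tr\cS^n$, so the map is onto by induction on the weight. It splits, because $\cS^n$ is a direct summand of the free module $M$. Its kernel $K$ is thus a direct summand with $K/\cU_+K=0$. Being graded, $K$ vanishes.

By \eqref{eq:triang}, the multiplication $\cU\otimes\cQ\to\cU_+$, $u\otimes q\mapsto u*q$, is block triangular in each weight, with the maps \eqref{eq:freemod} on the diagonal. So it is bijective. By induction on the weight, the products of elements of a homogeneous basis of $\cQ$ form a basis of $\cU$.
\end{proof}

\subsection{The arborified exponential}
\label{ssect:theorem}

Let $(q_j)_{j\in\hat A}$ be a homogeneous basis of $\cQ$, consisting of the $q_i=\bullet_i$ for $i\in A$ and a basis of $\cQ_{\ge2}$. We regard $\hat A\supset A$ as an alphabet. For $q=\sum c_jq_j$ we write $\bullet_q=\sum c_j\bullet_j\in\cP(\hat A)$. Nothing below depends on the basis.

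By Proposition~\ref{prop:generators}, the products $q_{j_1}*\cdots*q_{j_n}$ form a basis of $\cU^A$. We identify the dual basis of $\HB^A$ with the words $j_1\cdots j_n$. This makes $\HB^A$ a word Hopf algebra over $\hat A$, whose letters are a basis of the primitive elements. Let
\[
	\fb\colon\HB^{\hat A}\to\HB^A,\qquad \Exp\colon\cH^{\hat A}_\shuffle\to\HB^A
\]
be its arborification and the isomorphism of Lemma~\ref{lem:euler}.

A geometric translation $g\colon\cP(A)\to\cP(B)$ preserves $\cQ_{\ge2}$. It therefore induces a geometric translation $\hat g\colon\cP(\hat A)\to\cP(\hat B)$ which extends $g$ and is linear on the new letters:
\[
	\hat g(\bullet_i)=g(\bullet_i)\quad(i\in A),\qquad \hat g(\bullet_q)=\bullet_{g(q)}\quad(q\in\cQ_{\ge2}).
\]

\begin{theorem}
\label{thm:main}
Let $A$ be any alphabet, and put $v(\tau)=\pi\,\Exp\,\fa(\tau)$ for $\tau\in\cT_{\hat A}$.
\begin{enumerate}
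	\item The map $\fb$ restricts to the identity on $\HB^A\subset\HB^{\hat A}$. The map $\Psi_v$ is the unique Hopf algebra automorphism whose adjoint is a pre-Lie morphism and for which
\begin{equation}
\label{eq:universal}
\begin{CD}
	\HB^{\hat A} @>{\Psi_v}>> \HB^{\hat A}\\
	@V{\fa}VV @VV{\fb}V\\
	\cH^{\hat A}_\shuffle @>{\Exp}>> \HB^A
\end{CD}
\end{equation}
commutes. Its inverse is $\Psi_u$ with $u=\pi\,\eul\,\fb$. Its adjoint is given, for $q\in\cQ$, by
\begin{equation}
\label{eq:mainadj}
	\Psi_v^*(\bullet_q)=\sum_{j_1\cdots j_n}\langle q,\Exp(j_1\cdots j_n)\rangle\;\bullet_{j_1}\tr\big(\cdots\tr(\bullet_{j_{n-1}}\tr\bullet_{j_n})\big).
\end{equation}
	\item Suppose that $A$ is a commutative semigroup. Let $c\colon k\hat A\to kA$ be the restriction of $\fa^c$ to the primitive elements, extended letter by letter to words and forests. Then \eqref{eq:universal} maps onto \eqref{eq:BCE}, by $\fa^c$ in the lower right corner and by $c$ in the others. That is, $\fa c=c\fa$ and
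\[
	\fa^c\fb=\fa^cc,\qquad \fa^c\,\Exp=\exp_Hc,\qquad c\,\Psi_v=\Psi_{v_H}c ,
\]
where $v_H(\tau)=[\tau]/\tau!$.
	\item For every geometric translation $g\colon\cP(A)\to\cP(B)$,
\[
	\Exp^*g=\hat g\,\Exp^*,\qquad \fb^*g=\hat g\,\fb^*,\qquad \Psi_v^*\hat g=\hat g\,\Psi_v^* .
\]
Here $k\langle\hat A\rangle$ is embedded in $\cU^{\hat A}$ by $\fa^*$.
\end{enumerate}
\end{theorem}

We describe the first terms before giving the proof. Let all letters of $A$ have weight one. By \eqref{eq:rhoex} and Proposition~\ref{prop:generators}, the part of $\cQ$ of weight at most three is spanned by the elements $x$, $xy$, $xyz$ and $[x,y]z$, where $x,y,z$ are single vertices. The algebra morphism $\Exp^*$ sends $\eul(q)$ to $\bullet_q$. Using \eqref{eq:eul2}, and the identity $\beta=\exp^*(\eul\beta)$ for the group-like element $\beta=\sum x^n/n!$, we find
\begin{align*}
	\Psi_v^*(\bullet_{xy})&=\bullet_{xy}+\tfrac12\,x\diamond y,\\
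	\Psi_v^*(\bullet_{xxx})&=\bullet_{xxx}+\tfrac32\,x\diamond\bullet_{xx}+x\tr(x\tr x),\\
	\Psi_v^*(\bullet_{[x,y]z})&=\bullet_{[x,y]z}+\tfrac12\,[x,y]\diamond z .
\end{align*}
The first two lines are familiar from the quasi-shuffle case. The third is the first new one. It arises from the first line by substituting a bracket, as part (3) requires.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $i\in A$ and $j\in\hat A$. The element $q_j$ has no component on trees unless $j\in A$. Hence $\langle q_j,B^i_+h\rangle=\delta_{ij}\,\varepsilon(h)$ for $h\in\HB^A$. By \eqref{eq:cocycle}, for $w\in\cU^A$,
\[
	\langle w*q_j,B^i_+h\rangle=\delta_{ij}\langle w,h\rangle=\langle w*q_j,R^ih\rangle .
\]
So $B^i_+=R^i$ on $\HB^A$, and $\fb$ fixes every forest decorated by $A$.

Lemma~\ref{lem:lift}, applied to $\Exp\,\fa$, gives the commutativity and the uniqueness. The map $\Psi_v$ is invertible because $v(\bullet_j)=j$. The same lemma, applied to $\Log\,\fb$, gives $\Log\,\fb=\fa\Psi_u$ with $u=\pi\,\eul\,\fb$. Then $\fa\Psi_u\Psi_v=\fa$, and uniqueness forces $\Psi_u\Psi_v=\id$.

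Put $\Lambda=\fa^*\Exp^*\colon\cU^A\to\cU^{\hat A}$. Formula \eqref{eq:adjoint} reads
\begin{equation}
\label{eq:Lambda}
	\Psi_v^*(\bullet_q)=\pr_1\Lambda(q),
\end{equation}
which by \eqref{eq:triang} is \eqref{eq:mainadj}.

(2) The identity $\fa c=c\fa$ is clear. A quasi-shuffle product of words involves only words at least as long as each factor. So $\pi\fa^c$ vanishes on every forest that is not a product of single vertices. The adjoint of $\fa^c$ therefore maps the letters into $\bigoplus_{n\geq1}S^n(kA)$, which lies in $\cQ$ by Proposition~\ref{prop:generators}. This means that $\pi\fa^c=c\pi$.

Being a coalgebra morphism, $\fa^c$ is then the map that applies $c$ to each letter of a word over $\hat A$. In particular $\fa^cR^j=R^{c(j)}\fa^c$, and $\fa^c\fb=\fa^cc$ follows by induction on forests.

In the quasi-shuffle algebra, only the splitting of a word into single letters contributes to $\pi\,\eul$. Hence $\pi\,\eul=\pi\log_H$ there, and
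\[
	\pi\,c\,\Log=c\,\pi\,\eul=\pi\fa^c\eul=\pi\,\eul\,\fa^c=\pi\log_H\fa^c .
\]
The coalgebra morphisms $c\,\Log$ and $\log_H\fa^c$ are thus equal, and so $\fa^c\Exp=\exp_Hc$. Finally, by \eqref{eq:vH},
\[
	\fa^cc\,\Psi_v=\fa^c\fb\Psi_v=\fa^c\,\Exp\,\fa=\exp_H\fa c=\fa^c\Psi_{v_H}c .
\]
Both $c\,\Psi_v$ and $\Psi_{v_H}c$ are substitutions, so they agree by Lemma~\ref{lem:lift}.

(3) The algebra morphism $\Lambda$ sends the generators $\eul(q)$ to $\bullet_q$. In particular it is the identity on Lie polynomials in the original letters. Therefore
\begin{align*}
	\Lambda g(\bullet_i)&=g(\bullet_i)=\hat g\Lambda(\bullet_i) &&(i\in A),\\
	\Lambda g\,\eul(q)&=\Lambda\,\eul(gq)=\bullet_{g(q)}=\hat g\Lambda\,\eul(q) &&(q\in\cQ_{\ge2}).
\end{align*}
So $\Lambda g=\hat g\Lambda$, which is the first identity.

By \eqref{eq:Lambda}, the translation $\Psi_v^*$ fixes the original letters. The two translations $\Psi_v^*\hat g$ and $\hat g\Psi_v^*$ thus agree on $\bullet_i$ for $i\in A$. For $q\in\cQ_{\ge2}$,
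\[
	\hat g\Psi_v^*(\bullet_q)=\pr_1\hat g\Lambda(q)=\pr_1\Lambda(gq)=\Psi_v^*\hat g(\bullet_q).
\]
This proves the third identity. The second follows from $\fb^*=(\Psi_v^*)^{-1}\Lambda$.
\end{proof}

\section{Marcus extension of a branched rough path}
\label{sect:marcus}

In this section $k=\mathbb{R}$, the alphabet $A$ is finite, $0<\alpha\le1$ and $N=\lfloor1/\alpha\rfloor$. A \emph{branched rough path} is a family of characters $X_{st}$ of $\HB^A$ satisfying
\[
	X_{su}*X_{ut}=X_{st},\qquad |\langle X_{st},\tau\rangle|\le C_\tau|t-s|^{\alpha\|\tau\|}.
\]
It is determined by its values in weights up to $N$ \cite{Gub10}. We view characters as group-like elements of the completion of $\cU$, on which translations act. A \emph{geometric} rough path is defined in the same way over $\cH^A_\shuffle$, and is regarded as a branched one through $\fa$.

Vector fields carry the pre-Lie product $f\tr f'=(f\cdot\nabla)f'$, and $\mathfrak{F}_f$ is the pre-Lie morphism with $\bullet_i\mapsto f_i$. Following Davie \cite{Dav08}, we say that $Y$ solves \eqref{eq:RDE} if \eqref{eq:Bseries}, summed over the trees of weight at most $N$, holds up to an error $o(|t-s|)$. Letters of weight greater than $N$ play no role, so the same definitions apply over $\hat A$.

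Since $\fb$ and $\Exp$ are weight preserving Hopf algebra morphisms, any branched rough path $X$ gives rise to
\[
	\hat X=X\circ\fb,\qquad \bar X=X\circ\Exp .
\]
The first is a branched rough path over $\hat A$ which extends $X$. Its new components generalise the quadratic and higher variations. The second is geometric, and \eqref{eq:universal} says that it is a renormalisation of the first:
\begin{equation}
\label{eq:renorm}
	\hat X\circ\Psi_v=\bar X\circ\fa .
\end{equation}

Let $r(X)$ be the restriction of $\bar X$ to words over $A$. It is a geometric rough path above the same signal as $X$. Dually, $r\colon\cU^A\to k\langle A\rangle$ is the Hopf algebra morphism determined by
\begin{equation}
\label{eq:r}
	r(\bullet_i)=\bullet_i,\qquad r\big(\eul(\cQ_{\ge2})\big)=0 .
\end{equation}

A \emph{consistent method} is a group-like element $\beta=\one+\bullet+\cdots$ over a one-letter alphabet. For $\ell\in\cL(A)$, let $\beta(\ell)$ be its image under the translation $\bullet\mapsto\ell$. It describes one step of the method along the vector field $\mathfrak{F}_f[\ell]$. Euler's method $\beta=\sum\bullet^n/n!$ describes an It\^o jump, and $\beta=\exp^*(\bullet)$ describes the exact flow.

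\begin{theorem}
\label{thm:marcus}
Let $X$ be a branched rough path over $A$.
\begin{enumerate}
	\item For smooth vector fields $f_i$, $i\in A$, and for $j\in\hat A$, put
\[
	\tilde f_j=\sum_{i_1,\dots,i_n\in A}\langle q_j,\Exp(i_1\cdots i_n)\rangle\;f_{i_1}\tr\big(\cdots\tr(f_{i_{n-1}}\tr f_{i_n})\big),
\]
the sum being taken over all $n\geq1$. Then the following equations have the same solutions:
\[
	dY=\sum_{i\in A}f_i(Y)\,d\,r(X)^i,\qquad dY=\sum_{\|j\|\le N}\tilde f_j(Y)\,d\hat X^j .
\]
	\item For every geometric translation $g$ between finite alphabets, $r(gX)=g\,r(X)$.
	\item For all consistent methods $\beta_1,\dots,\beta_m$ and all $\ell_1,\dots,\ell_m\in\cL(A)$,
\[
	r\big(\beta_1(\ell_1)*\cdots*\beta_m(\ell_m)\big)=\exp^*(\ell_1)*\cdots*\exp^*(\ell_m).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $f_j=0$ for $j\in\hat A\setminus A$. By \eqref{eq:mainadj}, the pre-Lie morphisms $\mathfrak{F}_{\tilde f}$ and $\mathfrak{F}_f\Psi_v^*$ agree on single vertices, hence everywhere. Summing over the trees $\tau\in\cT_{\hat A}$ of any fixed weight and using \eqref{eq:renorm}, we get
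\[
	\sum_\tau\frac{\mathfrak{F}_f[\tau]}{\sigma(\tau)}\langle\bar X_{st},\fa\tau\rangle
	=\sum_\tau\frac{\mathfrak{F}_f[\tau]}{\sigma(\tau)}\langle\hat X_{st},\Psi_v\tau\rangle
	=\sum_\tau\frac{\mathfrak{F}_{\tilde f}[\tau]}{\sigma(\tau)}\langle\hat X_{st},\tau\rangle .
\]
Only trees decorated by $A$ contribute on the left. So the two equations have identical local expansions.

(2) The algebra morphisms $rg$ and $gr$ both send $\bullet_i$ to $g(\bullet_i)$. They both kill $\eul(\cQ_{\ge2})$, since $g$ preserves this space. They are therefore equal.

(3) Over one letter, $r(\beta)$ is a group-like power series with linear term $\bullet$, so it equals $\exp^*(\bullet)$. The translation $\bullet\mapsto\ell$ is geometric and thus commutes with $r$. Hence $r(\beta(\ell))=\exp^*(\ell)$, and $r$ is multiplicative.
\end{proof}

Part (3) is Marcus' rule, now valid for jumps in every direction of the Lie algebra. It also identifies $r(X)$ as a limit of Wong--Zakai type. If $X_{st}$ is the coefficientwise limit of products of steps $\beta(\ell)$, then the products of the corresponding exact flows converge to $r(X)_{st}$, whichever consistent methods were used.

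As an example, let $1/4<\alpha\le1/3$ and let all letters have weight one. Write the part of $\sum_j\hat X^jq_j$ of weight at most three as
\[
	\sum X^i\bullet_i+\tfrac12\sum X^{ij}\bullet_i\bullet_j+\tfrac16\sum X^{ijl}\bullet_i\bullet_j\bullet_l+\sum X^{ij|l}\,[\bullet_i,\bullet_j]\bullet_l ,
\]
with $X^{ij}$ and $X^{ijl}$ symmetric and $X^{ij|l}$ antisymmetric in $i,j$. By the formulas following Theorem~\ref{thm:main}, the Marcus extension of \eqref{eq:RDE} is
\begin{align*}
	dY={}&\sum f_i\,dX^i+\tfrac12\sum f_i\tr f_j\,dX^{ij}+\tfrac16\sum f_i\tr(f_j\tr f_l)\,dX^{ijl}\\
	&+\tfrac12\sum[f_i,f_j]\diamond f_l\,dX^{ij|l}.
\end{align*}
The first line is the classical one. The second accounts for the failure of the quasi-shuffle law.

\section{Classification of the projections}
\label{sect:class}

We finally ask whether $r$ is the only map of its kind, and whether it could commute with more translations. In this section alphabets are finite and letters have weight one. Let $\cL_{>N}(A)$ be spanned by the homogeneous Lie polynomials of degree greater than $N$. We allow $1\le N\le\infty$. The value $N=\lfloor1/\alpha\rfloor$ is the one relevant to $\alpha$-H\"older rough paths.

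\begin{definition}
A \emph{Stratonovich projection of order $N$} is a family of Lie morphisms $r'\colon\cP(A)\to\cL(A)/\cL_{>N}(A)$ which fix the $\bullet_i$ and commute with linear translations. It is a \emph{Marcus projection} if it commutes with all geometric translations.
\end{definition}

The Lie morphism property corresponds to the preservation of Chen's relation. The map $r$ of \eqref{eq:r} gives a Marcus projection of every order.

We use the language of operads \cite{LV12}. Taking multilinear parts turns $\cP$, $\cL$ and $\cQ_{\ge2}$ into $\fS$-modules, the first two being $\PreLie$ and $\Lie$. Geometric translations make them right $\Lie$-modules. Families of maps commuting with linear translations are the morphisms of $\fS$-modules, and those commuting with geometric translations are the morphisms of right $\Lie$-modules. We need one published result: $\PreLie$ is a free right $\Lie$-module, that is, $\PreLie\cong\mathcal{W}\circ\Lie$ for some $\fS$-module $\mathcal{W}$ \cite[Theorem~1 and its proof]{DFC}.

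\begin{theorem}
\label{thm:class}
There is an $\fS$-module $\cZ$ with $\cQ_{\ge2}\cong\cZ\circ\Lie$ as right $\Lie$-modules. In terms of Stirling numbers of the second kind,
\[
	\dim\cZ(n)=\sum_{m=2}^n(-1)^{n-m}S(n,m)\,(m-1)^{m-1},
\]
which equals $1,1,10,71$ for $n=2,3,4,5$. Moreover:
\begin{enumerate}
	\item The Marcus projections of order $N$ are in bijection with
\[
	\prod_{2\le n\le N}\mathrm{Hom}_{\fS_n}\big(\cZ(n),\Lie(n)\big),
\]
and $r$ corresponds to zero.
	\item The Marcus projection of order $N$ is unique if and only if $N\le3$. Those of order four form a two-parameter family.
	\item The kernel of a Stratonovich projection of order $N$ is preserved by all translations if and only if $N\le2$.
\end{enumerate}
\end{theorem}

Part (3) says that for $N\geq 3$ the projection of a translated rough path is not, in general, determined by the projection of the original one. So no action of the branched translations on the geometric side can make a projection equivariant.

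\begin{proof}
Each $\cS^n\cong(S^n\circ\mathcal{W})\circ\Lie$ is a free right $\Lie$-module. By Proposition~\ref{prop:generators}, $\cQ_{\ge2}$ is a direct summand of $\bigoplus_{n\geq2}\cS^n$, and so it is projective. Let $\cZ\subset\cQ_{\ge2}$ be an $\fS$-stable complement to the span of the elements obtained by substituting a bracket for a variable. The map $\cZ\circ\Lie\to\cQ_{\ge2}$ is onto by induction on the arity, and it splits. Its kernel is a direct summand without indecomposable elements, hence zero.

Let $T$, $U$, $Q$, $Z$ be the Frobenius characteristics of $\cP$, $\cU$, $\cQ_{\ge2}$, $\cZ$. We write $s_\lambda$ for Schur functions, and use square brackets for plethysm. By \eqref{eq:GL} and Proposition~\ref{prop:generators},
\begin{equation}
\label{eq:char}
	T=s_1U,\qquad U=\sum_{m\ge0}s_m[T]=\frac1{1-s_1-Q}.
\end{equation}
For exponential generating series this gives $T=te^T$ and $Q=1-t-e^{-T}$. By Lagrange inversion, $Q=\sum_{m\ge2}(m-1)^{m-1}t^m/m!$. The series of $\Lie$ is $-\log(1-t)$, so that of $\cZ$ is $Q(1-e^{-t})$. This is the dimension formula.

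(1) By Lemma~\ref{lem:euler}, $\cP(A)$ is the free Lie algebra on $kA\oplus\eul(\cQ_{\ge2})$. A Lie morphism $r'$ fixing the $\bullet_i$ is therefore the same as an arbitrary linear map $r'\eul\colon\cQ_{\ge2}\to\cL/\cL_{>N}$. Checking on generators, we see that $r'$ commutes with a geometric translation if and only if $r'\eul$ does. So the Marcus projections are the morphisms of right $\Lie$-modules $\cZ\circ\Lie\to\Lie/\Lie_{>N}$. These are freely determined by their restrictions to $\cZ$.

(2) Expanding \eqref{eq:char} up to degree four gives $Q_2=s_2$, $Q_3=s_3+s_1s_{11}$ and
\begin{align*}
	Q_4&=2s_1^2s_2+s_2[s_1^2]+s_4-s_1s_3-s_2^2\\
	&=2s_4+3s_{31}+3s_{22}+3s_{211}+s_{1111}.
\end{align*}
In arities two, three and four, $\Lie$ has the characteristics $s_{11}$, $s_{21}$ and $s_{31}+s_{211}$. From $\cQ_{\geq2}\cong\cZ\circ\Lie$ we obtain $Z_2=s_2$, $Z_3=s_3$ and
\[
	Z_4=Q_4-s_1s_{21}-s_2[s_{11}]-s_2s_{11}=2s_4+s_{31}+s_{22}+s_{211}.
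\]
The factors in (1) thus have dimensions $0$, $0$, $2$ for $n=2,3,4$.

(3) Let $r'$ be a Stratonovich projection, and let $w,x,y,z$ be distinct letters. Since $\Lie(2)$ is antisymmetric, $r'(w\diamond z)=0$. For $N=2$ the kernel is spanned by such symmetrised products and the trees with at least three vertices. For $N=1$ it is spanned by the trees with at least two vertices. In both cases every translation preserves it.

Let $N\ge3$. In $\Lie(3)$, the elements antisymmetric in $x,y$ form a line, and so do the symmetric ones. Hence there are scalars $\lambda,\mu$ with
\begin{equation}
\label{eq:lambdamu}
\begin{aligned}
	r'\big([x,y]\diamond z\big)&=\lambda\,[[x,y],z],\\
	r'\big((x\diamond y)\diamond z\big)&=\mu\big([x,[y,z]]+[y,[x,z]]\big).
\end{aligned}
\end{equation}
Since $2\,a\tr b=a\diamond b+[a,b]$, the pre-Lie identity can be written as
\[
	2[x,y]\diamond z+2[[x,y],z]=x\diamond(y\diamond z)+x\diamond[y,z]+[x,y\diamond z]+[x,[y,z]]-(x\leftrightarrow y).
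\]
Apply $r'$ and use the Jacobi identity. Both sides become multiples of $[[x,y],z]$, with coefficients $2\lambda+2$ and $3\mu-\lambda+1$. Thus
\begin{equation}
\label{eq:relation}
	3\mu=3\lambda+1 .
\end{equation}
If the kernel were preserved by the translations $w\mapsto w+[x,y]$ and $w\mapsto w+x\diamond y$, then applying them to $w\diamond z$ would give $\lambda=\mu=0$. This contradicts \eqref{eq:relation}.
\end{proof}

\begin{rmk}
\label{rmk:BFT}
The last argument shows that a Marcus projection has $\lambda=0$. The isomorphism of \cite{BFT} is obtained from Lemma~\ref{lem:euler} with a different space of generators. That space is the annihilator in $\cU_+$ of all elements $h\top p$, where $h$ is a non-empty forest, $p$ is primitive, and $\top$ is the natural growth operation of \cite{BK00,Foi02}.

With three vertices, these elements span the trees together with the forests $(x\tr y)z+(x\tr z)y$. So $(x\tr y)z-(x\tr z)y$ is among the generators. By \eqref{eq:eul2}, the associated Stratonovich projection kills $(x\tr y)\diamond z-(x\tr z)\diamond y$. By \eqref{eq:lambdamu}, the image of this element is $\frac12(3\mu+\lambda)[x,[y,z]]$. Together with \eqref{eq:relation} this gives
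\[
	\lambda=-\tfrac14 .
\]
That projection therefore does not commute with $w\mapsto w+[x,y]$. It sends the Euler step along $\ell=z+[x,y]$ to $\exp^*(\ell+\frac18[[x,y],z]+\cdots)$ instead of $\exp^*(\ell)$.
\end{rmk}

\begin{rmk}
For $\alpha\le1/4$, the projection $r$ is distinguished by the formula \eqref{eq:rho}. We do not know a further symmetry that singles it out among the Marcus projections.
\end{rmk}

The same generators describe the universal enveloping pre-Lie algebra $U_{\PreLie}(\fg)$ of an arbitrary Lie algebra. For free $\fg$, and without the naturality in $\fg$, the following statement reduces to the theorem of Foissy and Chapoton.

\begin{corollary}
\label{cor:envelope}
For every Lie algebra $\fg$ there is an isomorphism of Lie algebras, natural in $\fg$,
\[
	U_{\PreLie}(\fg)\;\cong\;\fg\sqcup\Lie\big(\cZ(\fg)\big),
\]
where $\sqcup$ is the free product and $\cZ(\fg)=\bigoplus_n\cZ(n)\otimes_{\fS_n}\fg^{\otimes n}$. In particular, $\fg$ is a natural retract of $U_{\PreLie}(\fg)$.
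\end{corollary}

\begin{proof}
Evaluating the operations in $\eul(\cZ)\subset\PreLie$ on elements of $\fg$ defines a natural Lie morphism from right to left. For $\fg=\cL(A)$ the left side is $\cP(A)$, and $\cZ(\fg)\cong\cQ_{\ge2}$ by Theorem~\ref{thm:class}. The morphism is then an isomorphism by Lemma~\ref{lem:euler}. Both sides preserve filtered colimits and reflexive coequalisers, since for algebras over an operad these are computed on the underlying vector spaces. Every Lie algebra is obtained from finitely generated free ones by such colimits.
\end{proof}

\end{document}
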